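# Readout Beyond the Standard Quantum Limit for sub-GHz Axion Searches using a Bidirectional Two-Mode Squeezer and a Kinetic Inductance Traveling Wave Parametric Amplifier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinetic inductance traveling-wave parametric amplifiers (KI-TWPAs) now reach 2.5–3.5 quanta of added noise over 300–700 MHz, and about twice that behind the circulator of an axion haloscope. We present a theoretical design for a four-resonator front end that squeezes the waves traveling toward the cavity and amplifies those leaving it. It divides the noise of the following amplifier by its gain, whatever the origin of that noise. At a gain of 30, the measured KI-TWPA noise translates into 0.6 quanta. For a 430 MHz cavity at 50 mK with 0.1 dB of cable loss, the calculated scan rate rises 28-fold. This exceeds both the Standard Quantum Limit and the best that any receiver can achieve behind the circulator. We also bound the scan rate of arbitrary quantum receivers and matching networks behind a lossy line. For thermal occupation $n\ge 1/\sqrt2$, the design attains the bound for Gaussian receivers in the limit of high gain and a cold idler. No measurements are reported.

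## I. Introduction

Amplifier noise sets the pace of cavity searches for axion dark matter. Below 1 GHz, narrowband microstrip SQUID amplifiers have come within a factor of two of the quantum limit [1]. Faramarzi et al. [2] introduced a broadband sub-GHz KI-TWPA with a system noise near 2 quanta above 500 MHz. Wiedemann et al. [3] extended this architecture to 300 MHz for the Princeton Axion Search (PXS) and measured 2.5–3.5 quanta. They left the origin of the excess noise open, and found that an input circulator with 1.3–2 dB of loss roughly doubles the noise.

Even an ideal phase-preserving amplifier [4] is subject to a Standard Quantum Limit (SQL) on scan rate, which Chaudhuri et al. [5] optimized over matching networks. Receivers that record a single quadrature can evade the SQL. Squeezed-state receivers have doubled the scan rate at several GHz [6, 7], and the CEASEFIRE proposal forecasts up to a 15-fold gain [8].

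Other proposals measure both quadratures by adding a second resonator, an instance of a quantum-mechanics-free subsystem [9]. Zheng et al. [10] placed the cavity and a matched copy between two separate two-mode squeezers, and noted that this also suppresses thermal noise. Li et al. [11] coupled the cavity and a time-reversed copy to one readout mode, and Chen et al. [12] extended this to larger networks. Separately, Metelmann et al. [13] demonstrated a matched, bidirectional, phase-sensitive amplifier that works far from instability, and Liu et al. [14] synthesized directional four-mode amplifiers. The ultimate precision of noise sensing is known for a single channel [15] and has been applied to haloscopes [16].

In this paper, we combine the resonator copy of Refs. [10, 11], a nondegenerate version of the amplifier of Ref. [13], and the cold idler of Ref. [2]. There are two new results.

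1. We solve the resulting front end exactly for any passive source and any linear amplifier behind it. It needs no circulator on the cavity side. With matched output terminations, it is stable at every gain, even when the copy is imperfect.
2. We derive closed-form scan-rate limits that include thermal line loss and all passive matching networks. The front end is asymptotically optimal among Gaussian receivers, and its limit exceeds that of single-quadrature receivers by $(2n+1)^2/(n+1)^2$.

Both results are derivations in input–output theory [17]. The device has not been built, so the measured records remain those of Refs. [1–3].

Section II states the limits and the first-stage characteristics they call for. Section III describes the device, its gain and its stability. Section IV gives the noise and scan rate. Section V analyzes uncertainties, and Section VI concludes. The limits are proved in Appendix A.

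## II. First-Stage Characteristics for a sub-GHz Haloscope

Consider a cavity mode of angular frequency $\omega_c$ and intrinsic linewidth $\kappa$, coupled to a line through a passive lossless network. At detuning $\delta$ it has reflection $r(\delta)$ and absorption $A=1-|r|^2$. For a single antenna with coupling $\beta$,

$$r=1-\frac{\beta\kappa}{(1+\beta)\kappa/2-i\delta},\qquad A=\frac{4\beta}{(1+\beta)^2+4\delta^2/\kappa^2}.\tag{1}$$

We call the lossy path between cavity and receiver the *link*. It is modeled as a matched attenuator with one-way power transmission $\eta=e^{-a}$. Cavity and link share the thermal occupation $n$, and we write $N_S=n+1/2$. The axion raises the occupation of the cavity's loss bath by a small amount $\theta$ within its line.

A receiver that sends a wave $v_S$ into the link gets back

$$u_S=\rho\,v_S+w_S,\qquad |\rho|=\eta|r|.\tag{2}$$

The emitted wave $w_S$ has symmetrized spectral density $(1-|\rho|^2)(N_S+f\theta)$, where

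$$f=\frac{\eta A}{1-|\rho|^2}=\frac{\eta A}{1-\eta^2+\eta^2A}\tag{3}$$

is the fraction of the emission that comes from the cavity.

Let $\mathcal J(\delta)$ be the Fisher information on $\theta$ per mode. For a power-spectrum measurement, this is the square of the signal-to-noise spectral ratio per unit $\theta$. In the usual regime of weak signals and long averaging, the scan rate at fixed sensitivity is proportional to [6, 16]

$$R=\frac1\kappa\int \mathcal J\,d\delta.\tag{4}$$

Appendix A proves that, for every coupling network,

$$R\le\frac C\kappa\int f^2d\delta\le\frac{\pi C}{2\sinh 2a},\qquad
C=\begin{cases}1/[n(n+1)]&\text{any receiver,}\\ 1/(n+1)^2&\text{Gaussian receivers, } n\ge1/\sqrt2,\\ 1/(2n+1)^2&\text{single-quadrature receivers.}\end{cases}\tag{5}$$

The first case includes entanglement, feedback and photon counting. A Gaussian receiver uses linear or parametric elements, Gaussian ancillas, and quadrature measurements with settings fixed in advance. A single-quadrature receiver records one quadrature with equal weight on the sidebands $\pm\delta$, as in Refs. [6–8]. For this last case the axion line is taken to be narrow compared with the response. At 50 mK, the condition $n\ge1/\sqrt2$ holds below 918 MHz.

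The same appendix bounds the SQL of Ref. [5], with no link loss and any coupling network, by

$$R_{\rm SQL}\le\frac{\pi}{2n+1}.\tag{6}$$

Equation (5) calls for two characteristics. The first stage should precede the circulator, because replacing 1.3 dB of loss by 0.1 dB raises the limit 14-fold. It should also record both quadratures, which is worth a factor of 2.8 at 430 MHz and 50 mK.

## III. Gain Characterization

### A. Device Description

The front end contains two signal resonators $a_1,a_2$ at $\omega_c$ and two idler resonators $b_1,b_2$ at $\omega_I\gg\omega_c$. Each resonator decays into its own port at rate $\gamma$. The idler has occupation $n_I$, and we write $N_I=n_I+1/2$.

Resonators of equal frequency are coupled passively. Two reactances modulated at $\omega_c+\omega_I$ couple $a_1$ to $b_2$ and $a_2$ to $b_1$. In the rotating frame,

$$\frac H\hbar=\frac\gamma2\left[\sqrt G\,(a_1^\dagger a_2+b_1^\dagger b_2)+\sqrt{G-1}\,(a_1^\dagger b_2^\dagger+a_2^\dagger b_1^\dagger)\right]+\text{h.c.},\tag{7}$$

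where $G\ge1$ will be the power gain. The four ports are connected as follows:

- $a_1$ faces the link and the cavity.
- $a_2$ feeds the existing amplifier *chain*, such as the circulator and KI-TWPA of Ref. [3].
- $b_1$ faces a passive idler-frequency network, which we call the *image*.
- $b_2$ ends in a matched load.

If the image has reflection $\rho_I(\omega)$, define $\tilde\rho(\delta)=\rho_I(\omega_I-\delta)^*$. We call the image *exact* when $\tilde\rho=\rho$.

For the cavity of Eq. (1), an exact image is a resonator at $\omega_I$ with the same $\kappa$ and $\beta$. It sits behind a line with the same loss and delay as the link, and a phase trimmer removes the remaining constant phase. For a general coupled-mode network with Hamiltonian matrix $h$, the image has matrix $-h^*$ and the same decay rates.

### B. Gain Calculation

Write $\alpha_j=(a_j,b_j^\dagger)^{\mathsf T}$. Let $u$ and $c$ be the corresponding vectors of waves entering the ports with $j=1$ and $j=2$. The Langevin equations for Eq. (7) are

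$$\dot\alpha_1=-\frac\gamma2(\alpha_1+iM\alpha_2)+\sqrt\gamma\,u,\qquad
\dot\alpha_2=-\frac\gamma2(\alpha_2+iM\alpha_1)+\sqrt\gamma\,c,\tag{8}$$

$$M=\begin{pmatrix}\sqrt G&\sqrt{G-1}\\-\sqrt{G-1}&-\sqrt G\end{pmatrix},\qquad M^2=1.\tag{9}$$

Multiply the second equation by $M$. In the variables $\alpha_1$ and $M\alpha_2$, Eq. (8) then describes two identical, uncoupled, passive two-pole filters driven by $u$ and $Mc$. The outgoing waves $v=u-\sqrt\gamma\,\alpha_1$ and $y=c-\sqrt\gamma\,\alpha_2$ are therefore

$$v=r_Fu+t_FMc,\qquad y=r_Fc+t_FMu,\tag{10}$$

$$r_F=\frac{-\delta^2}{\gamma^2/2-i\gamma\delta-\delta^2},\qquad t_F=\frac{i\gamma^2/2}{\gamma^2/2-i\gamma\delta-\delta^2}.\tag{11}$$

At band center the device is reflectionless and applies the two-mode squeeze $M$ in both directions. Because $M^2=1$, the return pass undoes the inward pass.

Now attach the loads, so that $u=Pv+w$ with $P=\mathrm{diag}(\rho,\tilde\rho)$ and $w=(w_S,w_I^\dagger)^{\mathsf T}$. Eliminating $u$ and $v$ gives

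$$y=MP_FM\,c+Mw_F,\qquad P_F=r_F+\frac{t_F^2P}{1-r_FP},\qquad w_F=\frac{t_F}{1-r_FP}\,w.\tag{12}$$

Here $P_F=\mathrm{diag}(\rho_F,\tilde\rho_F)$ and $w_F$ describe the two loads seen through the lossless filter. In particular,

$$1-|\rho_F|^2=\frac{|t_F|^2(1-|\rho|^2)}{|1-r_F\rho|^2}.\tag{13}$$

The components of $w_F$ thus have spectral densities $(1-|\rho_F|^2)(N_S+f\theta)$ and $(1-|\tilde\rho_F|^2)N_I$. With $\epsilon=\rho_F-\tilde\rho_F$, the wave delivered to the chain is

$$y_S=[G\rho_F-(G-1)\tilde\rho_F]\,c_S+\sqrt{G(G-1)}\,\epsilon\,c_I^\dagger+\sqrt G\,w_{F,S}+\sqrt{G-1}\,w_{F,I}^\dagger.\tag{14}$$

For an exact image this reduces to

$$y_S=\rho_F\,c_S+\sqrt G\,w_{F,S}+\sqrt{G-1}\,w_{F,I}^\dagger.\tag{15}$$

The emission of the source, including the axion signal, is amplified by $G$. The wave that the chain sends toward the cavity returns without gain, at every detuning.

### C. Stability

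With matched terminations on $a_2$ and $b_2$, the vector $c$ is an external drive. In the variables $\alpha_1$ and $M\alpha_2$, the homogeneous equations are those of two uncoupled passive circuits and do not contain $G$. The system is therefore stable at every gain for any passive cavity and image, exact or not.

Suppose instead that the two terminations have reflections of magnitude at most $\Gamma$. Write $P_F=\tfrac12(\rho_F+\tilde\rho_F)+\tfrac12\epsilon\,\mathrm{diag}(1,-1)$. Since $\|M\|^2=(\sqrt G+\sqrt{G-1})^2<4G$, we have $\|MP_FM\|\le1+2G|\epsilon|$. A loop of two stable blocks is stable if the product of their norms stays below one. A sufficient condition is thus

$$\Gamma\,\big(1+2G\sup_\delta|\epsilon|\big)<1.\tag{16}$$

For an exact image, any $\Gamma<1$ suffices.

## IV. Noise Calculations

### A. Added Noise

Consider a source with reflection $\rho_F$ that emits $(1-|\rho_F|^2)N$ quanta. Any linear chain gives an output power proportional to $N+N_{ex}$, which defines its added noise for that source. The value of $N_{ex}$ may depend on $\rho_F$, and it includes backaction, mismatch and noise correlations.

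By Eq. (15), the front end with an exact image leaves $\rho_F$ unchanged and replaces $N$ by $GN+(G-1)N_I$. Dividing by $G$, the new added noise is

$$N_{ex}'=\left(1-\frac1G\right)\left(n_I+\frac12\right)+\frac{N_{ex}}G.\tag{17}$$

No model of the chain's excess noise enters this result.

### B. Scan Rate

We now take the chain to begin with an ideally isolating, lossy circulator at the cavity temperature. It is matched, sends $N_S$ quanta backward, and adds $N_{ex}$ uncorrelated quanta. Define

$$N_0=N_S+N_{ex},\qquad N_\Sigma=N_S+N_I,\qquad x=1-1/G.$$

Add the four independent terms of Eq. (14) and the chain noise, using the identity

$$|G\rho_F-(G-1)\tilde\rho_F|^2=G|\rho_F|^2-(G-1)|\tilde\rho_F|^2+G(G-1)|\epsilon|^2.$$

After division by $G$, the total noise and the information density are

$$N_{\rm tot}=\frac{N_0}G+xN_\Sigma\left(1-|\tilde\rho_F|^2+G|\epsilon|^2\right),\qquad
\mathcal J=\left[\frac{f\,(1-|\rho_F|^2)}{N_{\rm tot}}\right]^2.\tag{18}$$

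The reflected thermal noise of the circulator is divided by $G$ along with the amplifier noise. A conventional preamplifier divides only the latter.

For an exact image,

$$\mathcal J=f^2\left[xN_\Sigma+\frac{N_0}{G(1-|\rho_F|^2)}\right]^{-2}\ \xrightarrow{\,G\to\infty\,}\ \frac{f^2}{(n+1+n_I)^2}.\tag{19}$$

As $G\to\infty$ and $n_I\to0$, Fatou's lemma and Eq. (5) give $R\to(n+1)^{-2}\kappa^{-1}\int f^2d\delta$ for $n\ge1/\sqrt2$. **The front end is therefore asymptotically optimal among Gaussian receivers, for every coupling network, link loss and chain noise.** No receiver of any kind can exceed this limiting rate by more than a factor $1+1/n$.

For finite gain, take a single antenna and first let $\gamma\to\infty$, so that $|\rho_F|=|\rho|$. Then $N_{\rm tot}=N_{\rm off}(1+\lambda A)$, where

$$N_{\rm off}=\frac{N_0}G+x(1-\eta^2)N_\Sigma,\qquad\lambda=\frac{x\eta^2N_\Sigma}{N_{\rm off}}.\tag{20}$$

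Here $N_{\rm off}$ is the total noise away from the cavity resonance. With $\Lambda=(1+\beta)^2+4\lambda\beta$, Eq. (1) gives

$$\mathcal J=\frac{16\eta^2\beta^2}{N_{\rm off}^2\,(\Lambda+4\delta^2/\kappa^2)^2}.$$

Integrating over $\delta$, and restoring finite $\gamma$ as in Appendix B,

$$R\ \ge\ \frac{4\pi\eta^2\beta^2}{N_{\rm off}^2\,\Lambda^{3/2}}\left(1-\frac{2\Lambda\kappa^2}{\gamma^2}\right).\tag{21}$$

The leading factor is largest at the positive root of $\beta^2-(1+2\lambda)\beta-2=0$. For the chain alone ($G=1$, $\eta=1$, no filter), this gives $\beta=2$ and

$$R_{\rm chain}=\frac{16\pi}{27N_0^2}.\tag{22}$$

### C. Results

#### 1. Baseline Noise

The variable-temperature source of Ref. [3] is a matched load, so its exact image is a cold $50\ \Omega$ termination. We take a 2.22 GHz idler, for which $n_I$ is negligible at 10 mK. At the center of the filter band, Eq. (17) converts the measured 2.5–3.5 quanta into 0.70–0.80 quanta at $G=10$ and **0.57–0.60 quanta at $G=30$**.

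An input loss of 0.1 dB adds about 0.03 quanta. If the circulator is kept behind the front end and doubles $N_{ex}$, the lossless result at $G=30$ is 0.65–0.72 quanta.

#### 2. Scan Rate at PXS Frequencies

We take 430 MHz and 50 mK, so that $n=1.957$ and $n_I=0.135$. For the chain with its circulator we use $N_{ex}=5$, twice the lowest baseline value in Ref. [3]. By Eqs. (19) and (22), a larger value would only increase the improvement ratio. These choices give $N_0=7.457$ and $N_\Sigma=3.092$.

We further assume an intrinsic quality factor of $10^5$ ($\kappa/2\pi=4.3$ kHz), $\gamma/2\pi=1$ MHz, and a 0.1 dB link. The link loss is charged only to the new design.

**Table I.** Calculated scan rates from Eqs. (21) and (22), and upper limits from Eqs. (5) and (6). The limits allow any passive matching network, while the front end uses a single antenna.

| Receiver | $\beta$ | $N_{\rm off}$ | $R$ | $R/R_{\rm chain}$ |
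|---|---|---|---|---|
| Chain of Ref. [3] with circulator | 2 | 7.46 | 0.0335 | 1 |
| With front end, $G=10$ | 7.4 | 0.87 | $\ge0.42$ | $\ge12$ |
| With front end, $G=30$ | 16.0 | 0.38 | $\ge0.95$ | $\ge28$ |
| With front end, $G=100$ | 28.6 | 0.21 | $\ge1.63$ | $\ge48$ |
| Any receiver behind 1.3 dB | – | – | $\le0.43$ | $\le13$ |
| SQL with no link loss | – | – | $\le0.64$ | $\le20$ |
| Single-quadrature receivers, 0.1 dB | – | – | $\le1.42$ | $\le43$ |
| Gaussian receivers, 0.1 dB | – | – | $\le3.90$ | $\le117$ |
| Any receiver, 0.1 dB | – | – | $\le5.90$ | $\le177$ |

At $G=30$, the design exceeds the SQL and more than doubles the best rate available to any receiver behind the circulator. At $G=100$, it also exceeds the infinite-gain limit of the single-quadrature schemes of Refs. [6–8] on the same link.

The cold idler is essential for this last comparison. A copy at the cavity's own occupation, as in Ref. [10], has $n_I=n$. Equation (19) then reproduces only the single-quadrature limit.

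#### 3. Dependence on Operating Temperature and Link Loss

At 100 mK, $n=4.36$ and $n_I=0.53$. Keeping $N_{ex}=5$ and $G=30$, the improvement over the chain alone is at least 17-fold. At 50 mK and $G=30$, it is at least 16-fold for a 0.3 dB link and 11-fold for a 0.5 dB link.

## V. Uncertainty Analysis

### A. Errors in the Image

Equation (18) holds for any image. We evaluate two errors in the wide-filter limit, with $G=30$ and $\beta=16$.

**Frequency error.** Let the image be detuned by $\Delta$, and write $\tilde A=A(\delta-\Delta)$. Equation (1) gives $|\epsilon|^2=\eta^2A\tilde A\,\Delta^2/\kappa^2$, so

$$N_{\rm tot}=N_{\rm off}\left[1+\lambda\tilde A\,(1+GA\Delta^2/\kappa^2)\right].$$

We have $A\le4\beta/(1+\beta)^2$ and $|d\ln A/d\delta|\le2/[(1+\beta)\kappa]$. The leading factor of Eq. (21) therefore remains a lower bound when $\lambda$ is replaced by $q\lambda$ in $\Lambda$, where

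$$q=e^{2|\Delta|/[(1+\beta)\kappa]}\left[1+\frac{4\beta G\Delta^2}{(1+\beta)^2\kappa^2}\right].\tag{23}$$

The scan rate falls by at most 7% at $\Delta=0.1\kappa$ (430 Hz) and at most 32% at $\Delta=0.25\kappa$.

**Phase error.** If $\tilde\rho=\rho e^{i\phi}$, then $|\epsilon|\le|\phi|$, and $N_{\rm tot}$ increases by at most $(G-1)N_\Sigma\phi^2$. An error of 0.02 rad costs less than 10% of the scan rate.

### B. Untested Assumptions

Equation (7) omits internal loss of the four resonators, pump noise, higher mixing products, and errors in the coupling amplitudes and phases. Any noise that the front end itself adds at its input is not divided by $G$. The following are feasibility estimates only.

Each resonator with internal linewidth $\gamma_i$ absorbs about $\gamma_i/\gamma$ of a passing wave. For the TiN quality factors above $10^6$ reported in Ref. [2], this is about 0.2% or less, compared with 2.3% for the assumed link. The image resonator needs an intrinsic quality factor of $5\times10^5$.

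The parametric rates $(\gamma/2)\sqrt{G-1}$ in Table I are $2\pi\times1.5$, $2.7$ and $5.0$ MHz. A shared inductor modulated by a fraction $m$ supplies up to $m\sqrt{\omega_c\omega_I}/4$, so $m$ must reach about 0.6%, 1.1% and 2.0%. The line of Ref. [2] is pumped to $m\approx0.7\%$. The higher gains would need a narrower filter or a stronger nonlinearity, such as a Josephson element.

The front end is also narrowband and must be tuned with the cavity. This gives up one of the operational advantages of a bare KI-TWPA.

## VI. Conclusion

We have shown, within linear input–output theory, that a bidirectional two-mode squeezer with a cold image of the source divides the noise of a following amplifier by its gain. Applied to the KI-TWPA of Ref. [3] at a gain of 30, it gives about 0.6 quanta of added noise. Under the assumptions of Table I, it also gives a 28-fold faster scan than the circulator-based chain. In the limit of high gain and a cold idler, it attains the optimum for Gaussian receivers behind a lossy thermal link when $n\ge1/\sqrt2$.

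Equation (17) can be tested with an existing variable-temperature source and a cold termination as the image. Further directions include a tunable implementation, a traveling-wave version with counter-propagating pumps, and non-Gaussian detection to recover the remaining factor of at most $1+1/n$.

## Appendix A: Proof of the Scan-Rate Limits

### 1. Reduction to a Thermal Field

Three independent baths contribute to $w_S$. The cavity loss has weight $\eta A$, the inward link loss has weight $\eta(1-\eta)(1-A)$, and the outward link loss has weight $1-\eta$. The weights sum to $1-|\rho|^2$. Hence $e=w_S/\sqrt{1-|\rho|^2}$ is a canonical bosonic field in a thermal state of occupation $n+f\theta$.

The receiver's equations of motion, together with Eq. (2), form a closed system. It is driven only by $e$ and by the receiver's own inputs, which do not depend on $\theta$. Every record is therefore the outcome of a $\theta$-independent measurement on $e$. This holds for mismatched, nonlinear and adaptive receivers, and is a form of the channel-simulation argument of Ref. [15].

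A long observation of duration $t$ contains $t\,d\delta/2\pi$ independent modes per detuning interval. Write the axion line as $\theta_0\ell(\omega)$, so that mode $j$ has occupation $n+\theta_0d_j$ with $d_j=\ell_jf_j$. Suppose that the information on $\theta_0$ at $\theta_0=0$ obeys

$$I\le C\sum_jd_j^2.\tag{A1}$$

A sweep of $\omega_c$ at speed $V$ then collects at most $(C/V)\int\ell^2\,d\omega/2\pi\int f^2d\delta$. This is the first inequality in Eq. (5). It remains to find $C$ in each case.

### 2. Arbitrary Receivers

The state of $e$ is diagonal in the number basis for every $\theta_0$, so counting photons extracts all of its information. A geometric distribution of mean $n$ has Fisher information $1/[n(n+1)]$. This proves Eq. (A1) with $C=1/[n(n+1)]$, in agreement with Refs. [15, 16].

### 3. Gaussian Receivers

Cenni et al. [18] showed that either homodyne or heterodyne detection is the best Gaussian thermometer for one thermal mode, and left joint measurements open. Here we treat joint measurements on modes of equal occupation with arbitrary weights $d_j$.

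We use the standard normal form of a Gaussian measurement [18, 19]. Up to classical post-processing, its outcome on a Gaussian state is normally distributed, with the covariance of the state plus a matrix $\sigma$. Here $\sigma$ is the covariance of a pure Gaussian state, or a limit of such covariances.

With vacuum variance $1/2$, purity implies $\Omega\sigma\Omega^{\mathsf T}=\sigma^{-1}/4$, where $\Omega$ is the orthogonal matrix of the symplectic form. Put $K=(N_S+\sigma)^{-1}$ and $D=\bigoplus_jd_j\mathbb 1_2$, and note that $D$ commutes with $\Omega$. The Fisher information of the outcome satisfies

$$I=\tfrac12\mathrm{Tr}(DKDK)\le\tfrac12\mathrm{Tr}(D^2K^2)=\tfrac14\mathrm{Tr}\big[D^2(K^2+\Omega K^2\Omega^{\mathsf T})\big]=\tfrac14\mathrm{Tr}[D^2g(\sigma)].$$

The inequality is Cauchy–Schwarz, and

$$g(s)=\frac1{(N_S+s)^2}+\frac1{\big(N_S+\frac1{4s}\big)^2}=\frac{2N_S^2+2N_Sz+z^2-\frac12}{\big(N_S^2+N_Sz+\frac14\big)^2},\qquad z=s+\frac1{4s}\ge1.$$

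The derivative $dg/dz$ has the sign of $z+3N_S-4N_S^3$, which increases with $z$. Thus $g$ has no interior maximum, and

$$\sup g=\max\left\{\frac2{(n+1)^2},\ \frac1{(n+1/2)^2}\right\}.$$

The first entry is at least the second exactly when $n\ge1/\sqrt2$. Since $\mathrm{Tr}D^2=2\sum_jd_j^2$, Eq. (A1) follows with $C=1/(n+1)^2$.

### 4. Single-Quadrature Receivers

The record at frequency $\delta$ is proportional to $e(\delta)+e^{i\varphi}e(-\delta)^\dagger$ plus independent noise. A narrow line occupies one sideband, so the variance is at least $2N_S+f\theta$. Hence $\mathcal J\le f^2/(2n+1)^2$.

### 5. Matching Networks

For a single resonant mode behind any passive lossless network, the Bode–Fano theorem [20] states that

$$\int\ln\frac1{1-A}\,d\delta\le2\pi\kappa.\tag{A2}$$

Rectangular profiles that saturate Eq. (A2) are approached by ladder networks of increasing order [5, 20].

For $p_0>0$ and $p_1\ge0$, the inequality of arithmetic and geometric means gives

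$$p_0(2-A)\cdot(p_0+2p_1)A\le(p_0+p_1A)^2.$$

Also, $\ln\frac1{1-A}=2\,\mathrm{artanh}\frac A{2-A}\ge\frac{2A}{2-A}$. Combining these with Eq. (A2),

$$\int\frac{A^2\,d\delta}{(p_0+p_1A)^2}\le\frac1{p_0(p_0+2p_1)}\int\frac{A\,d\delta}{2-A}\le\frac{\pi\kappa}{p_0(p_0+2p_1)}.\tag{A3}$$

Choosing $p_0=1-\eta^2$ and $p_1=\eta^2$ gives

$$\int f^2d\delta\le\frac{\pi\kappa\eta^2}{1-\eta^4}=\frac{\pi\kappa}{2\sinh2a},$$

which completes the proof of Eq. (5).

This bound is nearly tight. The rectangle $A=1-\eta^2$ of width $\pi\kappa/a$ saturates Eq. (A2) and has $f=1/(2\cosh a)$. It reaches a fraction $\tanh(a)/a$ of the bound, which exceeds 0.999 for a 0.1 dB link.

An SQL receiver sends vacuum toward the cavity and adds half a quantum. With no link loss it has $\mathcal J=A^2/(1+nA)^2$. Equation (A3) with $p_0=1$ and $p_1=n$ then gives Eq. (6).

## Appendix B: Finite Filter Bandwidth

Let $\zeta=2\delta^2/\gamma^2$. Equation (11) gives $|r_F|=\zeta/\sqrt{1+\zeta^2}$ and $|t_F|^2=1-|r_F|^2$. From Eq. (13),

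$$\frac{1-|\rho|^2}{1-|\rho_F|^2}\le\frac{1+|r_F|}{1-|r_F|}=e^{2\,\mathrm{arsinh}\,\zeta}\le e^{2\zeta}.$$

Let $\mathcal J_\infty$ denote the wide-filter value of Eq. (19). Then

$$\mathcal J\ge e^{-4\zeta}\mathcal J_\infty\ge\left(1-\frac{8\delta^2}{\gamma^2}\right)\mathcal J_\infty.$$

Since $\mathcal J_\infty\propto(\delta^2+\Lambda\kappa^2/4)^{-2}$, the mean of $\delta^2$ under this weight is $\Lambda\kappa^2/4$. Integration gives the last factor of Eq. (21).

## References

[1] D. Kinion and J. Clarke, Appl. Phys. Lett. **98**, 202503 (2011).

[2] F. Faramarzi et al., arXiv:2406.00530.

[3] J. Wiedemann et al., arXiv:2611.06761.

[4] C. M. Caves, Phys. Rev. D **26**, 1817 (1982).

[5] S. Chaudhuri, K. Irwin, P. W. Graham, and J. Mardon, arXiv:1803.01627.

[6] M. Malnou et al., Phys. Rev. X **9**, 021023 (2019).

[7] K. M. Backes et al., Nature **590**, 238 (2021).

[8] K. Wurtz et al., PRX Quantum **2**, 040350 (2021).

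[9] M. Tsang and C. M. Caves, Phys. Rev. X **2**, 031016 (2012).

[10] H. Zheng, M. Silveri, R. T. Brierley, S. M. Girvin, and K. W. Lehnert, arXiv:1607.02529.

[11] X. Li et al., arXiv:2012.00836.

[12] Y. Chen et al., arXiv:2309.12387.

[13] A. Metelmann et al., arXiv:2208.00024.

[14] G. Liu et al., arXiv:2305.04184.

[15] S. Pirandola and C. Lupo, Phys. Rev. Lett. **118**, 100502 (2017).

[16] H. Shi and Q. Zhuang, npj Quantum Inf. **9**, 27 (2023).

[17] A. A. Clerk, M. H. Devoret, S. M. Girvin, F. Marquardt, and R. J. Schoelkopf, Rev. Mod. Phys. **82**, 1155 (2010).

[18] M. F. B. Cenni, L. Lami, A. Acín, and M. Mehboudi, Quantum **6**, 743 (2022).

[19] G. Giedke and J. I. Cirac, Phys. Rev. A **66**, 032316 (2002).

[20] R. M. Fano, J. Franklin Inst. **249**, 57 and 139 (1950).
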